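\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\tclip}{\hat\tau_{\mathrm{clip}}}
\newcommand{\tsel}{\hat\tau_{\mathrm{sel}}}

\title{Difference-in-Differences with Spillovers of Unknown Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{Butts} identifies the total effect of a policy by comparing treated units with controls that lie beyond a known spillover radius. This paper removes the requirement that the radius be known and determines what doing so costs. Let $\rho$ be the ratio of the variances obtained with the largest and the smallest candidate radius. I give an explicit estimator whose mean squared error is at most $1+2\log\rho$ times that of a researcher who knows the radius, however many candidates there are. The smallest possible inflation of the root mean squared error is $\sqrt{2\log\rho}-\sqrt{\log\log\rho}+o(1)$, uniformly over designs, and one estimator attains the corresponding optimum at every radius simultaneously. I also characterize the attainable high-probability error bounds. The results are derived for normal errors with any known spatial covariance. They extend to spillovers that never vanish, to staggered adoption and, for mean squared error in large samples, to non-normal errors.

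\medskip\noindent
JEL Classification Number: C13, C14, C21, C23, R15

\noindent
Keywords: difference-in-differences, spillover effects, adaptive estimation, minimax risk
\end{abstract}

\section{Introduction}

Evaluations of place-based policies must decide which untreated areas are far enough from the policy to serve as controls. Counties next to a new factory may lose workers to it, and homes next to a subsidized neighborhood may gain value. Discarding too few of these areas biases the estimated trend. Discarding too many leaves only a handful of remote observations with which to estimate it.

\citet{Butts} gives this practice a foundation in potential outcomes. His main identification result, Proposition 2.3, assumes that spillovers stop at a distance $\bar d$ and that controls beyond $\bar d$ share the counterfactual trend of the treated. A difference-in-differences against those controls then equals the total effect on the treated. Nothing is assumed about spillovers inside the radius, but the researcher has to supply $\bar d$. The resulting trade-off between bias and variance is left to judgment.

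This paper asks how closely one can match that estimator without knowing $\bar d$. The researcher lists candidate radii, possibly one for every control unit. Radius $k$ yields an estimate with standard error $s_k$, where $s_1>\dots>s_K$, and I write $\rho=s_1^2/s_K^2$. Always using the largest radius can multiply the mean squared error by $\rho$. Always using any smaller one can produce unbounded bias. I obtain three results.

First, a simple recursion that clips each estimate to an interval around the next more cautious one multiplies the mean squared error by at most
\[
1+2\log\rho .
\]
This bound has no remainder term and does not involve the number of radii. If spillovers never vanish, the root mean squared error exceeds the corresponding bound by at most the remaining spillover bias, at whichever radius makes the sum smallest.

Second, I find the optimal cost. The root mean squared error can be held to
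\[
\Big(\sqrt{2L_k}-\sqrt{\log L_k}+o(1)\Big)s_k,\qquad L_k=\log(s_k^2/s_K^2),
\]
at every true radius $k$ at once, while giving up an arbitrarily small fraction of efficiency when there are no spillovers. No estimator that stays within a constant factor of efficiency in that case can improve this expression at any radius. The same result holds for every $L^p$ error, $1\le p<\infty$, with $\sqrt{pL_k}$ in place of $\sqrt{2L_k}$.

Third, I consider error bounds that need only hold with probability $1-\alpha$. A single summability condition describes which collections of such bounds, one for each radius, can be attained together. The best common multiple of $s_k$ is $\sqrt{2\log N}+\Phi^{-1}(1-\alpha)+o(1)$, where $N\le 1+\log\rho$ counts the orders of magnitude occupied by the candidate variances.

\subsection{Relation to the Literature}

The first related literature studies difference-in-differences under interference. \citet{Clarke} selects distance bins by cross-validation. \citet{ButtsGeo} allows an unknown radius and proves consistency when the outermost of a growing number of bins is the control group. \citet{Xu} develops doubly robust estimators and allows the exposure mapping to be misspecified, and \citet{Tagawa} treats staggered adoption with network spillovers. \citet{MV} and \citet{Wei} study what can be learned when interference is unknown. Under assumptions on treatment assignment, \citet{Park} estimates and tests the radius, and \citet{BFV} prove oracle inequalities for estimators that select network neighborhoods on the way to a direct effect. I am not aware of matching upper and lower bounds for the total effect in this literature.

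The closest mathematical work concerns adaptive estimation. \citet{Bickel83,Bickel84} studies the trade-off between two nested models. \citet{AKS} compute optimal combinations of a restricted and an unrestricted estimator by solving a weighted minimax problem, and their applications include ranked control groups. That adaptation costs a logarithm goes back to \citet{Lepski} and \citet{BL}, and the leading term $2\log\rho$ for two estimators is not new. \citet{LS} and \citet{Tsybakov} obtain leading constants over smoothness classes. \citet{CLa}, \citet{LLP} and \citet{SW} give rates or oracle inequalities for general ordered families. Iterated logarithms arise for probability criteria in, for example, \citet{Armstrong}, and \citet{CLb} contrast such criteria with squared error.

Relative to this work, the contributions are the bound $1+2\log\rho$ for any number of nested models, optimal constants to within an \emph{additive} $o(1)$ in every design and at every model, and the characterization of probability bounds. Several ingredients are borrowed. With two radii, clipping is a limited-translation or soft-thresholding rule \citep{EM}, and the form of my bound echoes that of \citet{DJ}. Combining estimates through intervals follows \citet{GN}. The selection rule below is Lepski's, with pair-specific critical values as in \citet{SW}. A negative second-order term of the same kind appears for sparse normal means in \citet{Johnstone}.

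Section \ref{sec:framework} sets out the model. Section \ref{sec:estimation} contains the main results, and Section \ref{sec:event} carries them over to event studies. Section \ref{sec:discussion} discusses limitations. All proofs are in Appendix \ref{sec:proofs}.

\section{Potential Outcomes with an Unknown Radius}\label{sec:framework}

Units $i=1,\dots,n$ are observed in periods $0$ and $1$, and $D_i$ indicates the $n_D$ units that are treated in between. As in \citet{Butts}, potential outcomes $Y_{it}(D_i,h_i(\vec D))$ depend on own treatment and on an unknown exposure mapping. All statements are conditional on treatments and locations.

\begin{assumption}[No Anticipation]\label{as:na}
$Y_{i0}(D,h)=Y_{i0}(0,\vec 0)$ for every $D$ and $h$.
\end{assumption}

\begin{assumption}[Common Counterfactual Trend]\label{as:pt}
There is a number $\lambda$ with $\E[Y_{i1}(0,\vec 0)-Y_{i0}(0,\vec 0)]=\lambda$ for all $i$.
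\end{assumption}

Let $g_i=\E[Y_{i1}(D_i,h_i(\vec D))-Y_{i1}(0,\vec 0)]$. For a control unit this is its spillover effect. The total effect $\tau$ is the average of $g_i$ over treated units. Stacking the changes $Y_{i1}-Y_{i0}$ in a vector $Y$ gives
\begin{equation}\label{eq:model}
Y=X\beta+g+\varepsilon,\qquad \E\varepsilon=0,\qquad \tau=c'g,
\end{equation}
where $X$ is a column of ones, $\beta=\lambda$ and $c_i=D_i/n_D$. The matrix notation will be reused in Section \ref{sec:event}.

\begin{assumption}[Normal Errors]\label{as:normal}
$\varepsilon\sim N(0,\Sigma)$ for a known positive definite matrix $\Sigma$.
\end{assumption}

This allows any pattern of heteroskedasticity and spatial correlation. The three assumptions are maintained throughout, except that Section \ref{sec:large} relaxes the last.

\subsection{Candidate Radii}

Fix radii $d_1>\dots>d_K\ge0$. Let $\Cset_k$ be the set of controls farther than $d_k$ from every treated unit, and let $n_k\ge1$ be its size. Thus $\Cset_1\subseteq\dots\subseteq\Cset_K$. If spillovers stop by distance $d_k$, the parameters belong to
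\[
\M_k=\{(\beta,g): g_i=0\text{ for all } i\in\Cset_k\}.
\]
Effects inside the radius are unrestricted, so $\M_1\supseteq\dots\supseteq\M_K$.

\begin{remark}
The units may be group averages, in which case Assumption \ref{as:pt} asks for parallel trends ring by ring. With one radius and two groups, the treated and $\Cset_1$, it is the condition in Proposition 2.3 of \citet{Butts}. With several radii it is stronger, and some strengthening is unavoidable. If parallel trends were required only at the true radius, the data could be rationalized with any $k$ as the true one: set spillovers on $\Cset_k$ to zero and give the treated the average trend of $\Cset_k$. All $K$ difference-in-differences estimands would then be possible values of $\tau$.
\end{remark}

\subsection{What Does a Fixed Radius Estimate?}

A linear estimator $\omega'Y$ is unbiased on $\M_k$ exactly when $\omega$ lies in
\[
\Omega_k=\{\omega: X'\omega=0,\ \omega_i=c_i\text{ for all } i\notin\Cset_k\}.
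\]
Let $\omega_k$ minimize $\omega'\Sigma\omega$ over $\Omega_k$. Write $T_k=\omega_k'Y$ and denote its variance by $V_k=s_k^2>0$. When $\Sigma=\sigma^2I$, $T_k$ is the estimator of \citet{Butts} with $\bar d=d_k$, and $V_k=\sigma^2(1/n_D+1/n_k)$. Since the sets $\Omega_k$ increase and the minimizers are unique, radii with equal variances give the same estimator. I drop such duplicates, so that $V_1>\dots>V_K$. Define
\[
\rho=V_1/V_K,\qquad L_k=\log(V_k/V_K),\qquad b_k=\E T_k-\tau,\qquad B_k=\max_{j\le k}|b_j|.
\]
The number $B_k$ measures the spillovers that remain beyond $d_k$. It is zero on $\M_k$, and in the two-period model with $\Sigma=\sigma^2I$ it is at most $\max_{i\in\Cset_k}|g_i|$.

A \emph{design} is a choice of $X$, $c$, $\Sigma$ and the sets $\Cset_k$. I write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $\|U\|_p=(\E|U|^p)^{1/p}$. Let $P_0$ be the distribution with $\beta=0$ and $g=0$, which belongs to every $\M_k$.

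\begin{proposition}[Structure of the Fixed-Radius Estimators]\label{prop:structure}\ 
\begin{enumerate}
\item[(i)] The vector $(T_j)_{j\le K}$ is distributed as $(\tau+b_j+W(V_j))_{j\le K}$, where $W$ is a standard Brownian motion.
\item[(ii)] For each $k$ and each real $\mu$, some point of $\M_k$ has total effect $\mu s_k$ and a distribution $P_{k,\mu}$ with $dP_{k,\mu}/dP_0=\exp(\mu T_k/s_k-\mu^2/2)$. Hence, for every event $E$,
\begin{equation}\label{eq:np}
P_{k,\mu}(E)\le\Phi\big(\Phi^{-1}(P_0(E))+|\mu|\big).
\end{equation}
\end{enumerate}
\end{proposition}

Both parts are standard least-squares facts, and the first is the covariance identity of \citet{Hausman}. The second embeds a normal location problem with variance $V_k$ in $\M_k$. It follows that $T_k$ is minimax on $\M_k$, so $s_k$ is the right benchmark for a researcher who knows the radius.

\begin{remark}\label{rem:shape}
The lower bounds in Propositions \ref{prop:sharp} and \ref{prop:prob} use only $P_0$ and $P_{k,\mu}$ with $\mu>0$. When $\Sigma=\sigma^2I$, the latter gives every control inside $d_k$ the same spillover, which is positive and smaller than $\tau$. In that case those bounds are unchanged if spillovers are known to be nonnegative, to decline with distance, and to be no larger than the total effect.
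\end{remark}

\section{Estimation of the Total Effect}\label{sec:estimation}

\subsection{A Finite-Sample Guarantee}

Choose half-widths $w_j\ge0$. Start from the most precise estimate and, passing to larger radii, move it just enough to lie within $w_j$ of each $T_j$ in turn:
\begin{equation}\label{eq:clip}
y_K=T_K,\qquad y_j=\operatorname{median}\{T_j-w_j,\ y_{j+1},\ T_j+w_j\},\qquad \tclip=y_1 .
\end{equation}

\begin{proposition}[Total Effect without a Known Radius]\label{prop:finite}
Let $w_j=zs_j$, where $z=\sqrt{2\log(\rho/2)}$ if $\rho\ge3.5$ and $z=0$ otherwise. In every design and for every $(\beta,g)$,
\begin{equation}\label{eq:finite}
\|\tclip-\tau\|_2\le\min_{k}\Big\{B_k+s_k\sqrt{1+2\log\rho}\Big\}.
\end{equation}
In particular, $\E(\tclip-\tau)^2\le(1+2\log\rho)V_k$ on $\M_k$ for every $k$.
\end{proposition}

The idea of the proof is that step $k$ limits the damage from all smaller radii to $w_k$, however contaminated they are. Later steps can increase the error only when a valid interval misses $\tau$. Because the errors of the $T_j$ lie on one Brownian path, these misses can be bounded together at a cost that does not depend on $K$.

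When $K=1$ the bound is the variance of the known-radius estimator. For $\rho=10$, $100$ and $1000$ the factor $1+2\log\rho$ is about $5.6$, $10.2$ and $14.8$, whereas the largest radius costs a factor of $\rho$. The coefficient on $B_k$ cannot be lowered below one. Starting from $P_0$, adding $\pm B$ to every $g_i$ and subtracting it from $\lambda$ moves $\tau$ by $\pm B$ and makes every $B_k$ equal to $B$, without changing the data.

\subsection{The Optimal Cost at Every Radius}

Proposition \ref{prop:finite} charges the same factor at every radius and does not say whether that factor is necessary. To settle both points, fix $p\ge1$ and a constant $A$, and let
\[
\zeta(x)=\sqrt{px+A\log(2+x)},\qquad x\ge0 .
\]
Say that an index $l<j$ \emph{rejects} $j$ if
\[
|T_j-T_l|>s_l\,\zeta\big(\log(V_l/V_j)\big).
\]
An index is \emph{accepted} if nothing rejects it, so index $1$ is always accepted. Let $\hat k$ be the largest accepted index and set $\tsel=T_{\hat k}$.

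\begin{proposition}[Optimal Estimation at Every Radius]\label{prop:sharp}
Fix $p\in[1,\infty)$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] There are constants $A$ and $C\ge2$ and a finite nondecreasing function $\kappa$ on $[0,\infty)$, depending only on $p$ and $\epsilon$, such that
\[
\kappa(L)=\sqrt{pL}-\sqrt{\log L}+o(1)\quad\text{as } L\to\infty
\]
and, in every design and for every $(\beta,g)$,
\begin{equation}\label{eq:sharp}
\|\tsel-\tau\|_p\le\min_k\{CB_k+\kappa(L_k)s_k\}.
\end{equation}
Moreover, $\|\tsel-T_K\|_p\le\epsilon s_K$ on $\M_K$.
\item[(ii)] In every design, any estimator $\tilde\tau$ with $\sup_{\M_K}\|\tilde\tau-\tau\|_p\le r$ satisfies
\[
\sup_{\M_k}\|\tilde\tau-\tau\|_p\ge\Big(\sqrt{pL}-\sqrt{\log L}-o(1)\Big)s_k,\qquad L=\log(V_k/r^2),
\]
where the remainder depends only on $p$ and $L$ and vanishes as $L\to\infty$.
\end{enumerate}
\end{proposition}

If $r/s_K$ is a constant, or even a fixed power of $L_k$, then $L=L_k+O(\log L_k)$ and the lower bound equals $(\kappa(L_k)-o(1))s_k$. The two parts therefore match at each radius separately.

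To see where the two terms come from, measure everything in units of $s_k$. An estimator that is precise without spillovers must ignore discrepancies smaller than about $t=\sqrt{pL_k}$. A spillover bias of exactly $t$ would be detected half the time, so it is not the worst case. The worst bias stays about $\sqrt{2\log t}$ below the threshold, where it is almost never detected. The main work in the proof is to show that many contaminated radii cannot do more harm than one, and that false rejections do not accumulate.

\begin{corollary}[The Cost of an Unknown Radius]\label{cor:price}
As $\rho\to\infty$, uniformly over designs,
\[
\inf_{\tilde\tau}\max_k\sup_{\M_k}\frac{\|\tilde\tau-\tau\|_p}{s_k}=\sqrt{p\log\rho}-\sqrt{\log\log\rho}+o(1).
\]
The same expansion holds for $\inf_{\tilde\tau}\sup_{\beta,g}\|\tilde\tau-\tau\|_p/\min_k(B_k^2+V_k)^{1/2}$, where the supremum places no restriction on spillovers.
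\end{corollary}

Thus the constant $2$ in Proposition \ref{prop:finite} is optimal. To this accuracy, considering every radius between two extremes costs no more than considering the extremes alone.

Two examples illustrate \eqref{eq:sharp}. Let $\Sigma=\sigma^2I$, let the treated and control groups both have size proportional to $n$, and use every radius. If a fixed share of controls is unexposed, then $L_k$ is bounded at the true radius. The error is of order $n^{-1/2}$, as with a known radius, uniformly over the spillovers inside it. If instead all controls are exposed, but for each $j$ the $j$ most distant have spillovers of size at most $(j/n)^\gamma$, then the error is $O((\log n/n)^{\gamma/(2\gamma+1)})$ without knowledge of $\gamma>0$.

\subsection{Bounds That Hold with High Probability}

Moments are sensitive to rare large errors. If a failure probability $\alpha$ is acceptable, the cost is much smaller. Group the radii by the integer $m(k)=\lfloor L_k\rfloor$, and let $N$ be the number of nonempty groups. Write $z_\alpha=\Phi^{-1}(1-\alpha)$. Call numbers $(u_m)$, one for each nonempty group, \emph{attainable} if some estimator satisfies
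\begin{equation}\label{eq:attain}
P\big(|\tilde\tau-\tau|\le(u_{m(k)}+z_\alpha)s_k\big)\ge1-\alpha\quad\text{on }\M_k,\text{ for every }k .
\end{equation}

\begin{proposition}[Attainable Probability Bounds]\label{prop:prob}
For $\alpha\in(0,1)$ and $\epsilon>0$ there is a number $u_*$ such that the following hold in every design whenever all $u_m\ge u_*$.
\begin{enumerate}
\item[(i)] If $\sum_m e^{-(u_m-\epsilon)^2/2}\le1$, then $(u_m)$ is attained by $\tclip$ with $w_k=(u_{m(k)}-\epsilon/2)s_k$. For arbitrary $(\beta,g)$, the same probability statement holds with $B_k$ added to the error bound.
\item[(ii)] If $(u_m)$ is attainable, then $\sum_m e^{-(u_m+\epsilon)^2/2}\le1$.
\end{enumerate}
Consequently, as $N\to\infty$, the infimum of the multiples of $s_k$ that can be guaranteed at all radii with probability $1-\alpha$ is $\sqrt{2\log N}+z_\alpha+o(1)$.
\end{proposition}

The condition resembles Kraft's inequality for code lengths. The researcher has a budget of one to divide among the groups, and a share $\pi_m$ buys $u_m\approx\sqrt{2\log(1/\pi_m)}$.

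\begin{remark}\label{rem:ci}
These bounds are not confidence intervals, because $k$ is unknown. An argument of \citet{Pratt} shows that valid intervals cannot be much shorter than the most cautious one. By \eqref{eq:np}, an interval with coverage $1-\alpha$ on $\M_1$ contains the point $\mu s_1$ with $P_0$-probability at least $\Phi(z_\alpha-|\mu|)$. Integrating over $\mu$, its expected length under $P_0$ is at least $2s_1\{(1-\alpha)z_\alpha+\phi(z_\alpha)\}$. For $\alpha=0.05$ this is $3.33s_1$, compared with $3.92s_1$ for $T_1\pm1.96s_1$.
\end{remark}

\subsection{Non-Normal Errors and Estimated Variances}\label{sec:large}

The lower bounds apply to any model that contains the normal one. The mean squared error guarantees carry over under a central limit theorem.

\begin{proposition}[Large-Sample Validity]\label{prop:large}
Drop Assumption \ref{as:normal}, and fix $K$ and $v_1>\dots>v_K>0$. Suppose that $T_j=\tau+b_j+e_{j,n}$, where $b$ is nonrandom and the distribution of $e_n$ does not depend on $(\tau,b)$. Suppose that $\sqrt n\,e_n$ converges in distribution to $(W(v_j))_{j\le K}$, with convergence of second moments. Let the estimators use half-widths and rejection thresholds that are within $o(n^{-1/2})$ in $L^2$ of their values at $V_j=v_j/n$, uniformly in $(\tau,b)$. Then \eqref{eq:finite}, and \eqref{eq:sharp} for $p=2$, hold with $V_j=v_j/n$ up to an additive $o(n^{-1/2})$ that is uniform in $(\tau,b)$.
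\end{proposition}

For example, the conditions hold for the estimators of \citet{Butts} when the errors are independent and identically distributed with finite variance $\sigma^2$, the shares $n_D/n$ and $n_k/n$ are fixed, and $\sigma$ is estimated consistently in $L^2$ from pre-treatment data. Spillovers are not required to be either small or large relative to the noise.

\section{Event Studies with an Unknown Radius}\label{sec:event}

Now let a balanced panel be observed in periods $t=0,1,\dots,\bar t$, with units entering treatment at different dates. Following Section 5 of \citet{Butts}, replace Assumption \ref{as:pt} by the requirement that $\E Y_{it}(0,\vec0)$ is the sum of a unit effect and a period effect. Let $g_{it}=\E[Y_{it}-Y_{it}(0,\vec0)]$. Stacking the levels $Y_{it}$ gives \eqref{eq:model}, where $X$ now contains unit and period indicators.

Let $\Cset_k$ contain the untreated observations $(i,t)$ that are farther than $d_k$ from every unit treated by period $t$. The target is $\tau=c'g$ for any nonzero $c$ supported on treated observations. This covers the overall total effect and the total effect at each event time.

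\begin{proposition}[Staggered Adoption]\label{prop:event}
Suppose that no unit is treated in period $0$ and that $\Cset_1$ contains an observation from every period. Then Proposition \ref{prop:structure}, Propositions \ref{prop:finite}--\ref{prop:large} and Corollary \ref{cor:price} hold for $\tau$ as stated.
\end{proposition}

When $\Sigma=\sigma^2I$, the Gauss--Markov theorem shows that $T_k$ is the imputation estimator \citep{BJS} with fixed effects fitted on $\Cset_k$. This is the two-stage estimator that \citet{Butts} proposes for a known radius. A researcher can therefore run it once for each radius and pass the estimates and standard errors to \eqref{eq:clip}.

\section{Discussion}\label{sec:discussion}

A researcher does not need to know how far spillovers reach in order to estimate the total effect. The loss in mean squared error is at most a factor of $1+2\log\rho$, and the optimal loss is determined up to a vanishing number of standard errors. The proofs use distance only to order the control groups, so they apply to any nested family of them.

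The results have limits. The remainders in Propositions \ref{prop:sharp} and \ref{prop:prob} vanish slowly and I have not optimized $A$, so Proposition \ref{prop:finite} is the relevant guarantee for moderate $\rho$. The extension to non-normal errors holds the candidate radii and their shares fixed. I do not treat control groups that are not nested, as would arise if the measure of distance were itself in doubt. Finally, no estimator can detect a spillover shared equally by all controls, and by Remark \ref{rem:ci} the gains in point estimation do not translate into much shorter confidence intervals.

\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:structure}}

The first-order condition for $\omega_k$ says that $\Sigma\omega_k$ is orthogonal to every vector $u$ that is supported on $\Cset_k$ and satisfies $X'u=0$. Hence $\Sigma\omega_k=X\beta^k+g^k$ for some $(\beta^k,g^k)\in\M_k$. For any $\omega\in\Omega_k$ it follows that $\omega'\Sigma\omega_k=c'g^k$. Taking $\omega=\omega_k$ gives $c'g^k=V_k$. Taking $\omega=\omega_j\in\Omega_j\subseteq\Omega_k$ for $j\le k$ gives $\operatorname{Cov}(T_j,T_k)=V_k=\min(V_j,V_k)$, which proves (i).

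The point $(\mu/s_k)(\beta^k,g^k)$ lies in $\M_k$. It has total effect $\mu s_k$ and mean vector $\mu\Sigma\omega_k/s_k$, which gives the stated likelihood ratio. Since $T_k/s_k$ is standard normal under $P_0$, inequality \eqref{eq:np} is the Neyman--Pearson lemma. \qed

\medskip
Both $\tclip$ and $\tsel$ shift by a constant when all the $T_j$ do. In proving upper bounds I therefore set $\tau=0$ and $T_j=b_j+W(V_j)$.

\subsection{Two Bounds for Brownian Motion}

Write $W^*(t)=\sup_{u\le t}|W(u)|$. I use two classical facts. The first is that $P(W^*(t)>x)\le2e^{-x^2/(2t)}$. The second is the Bachelier--L\'evy formula: for $a>0$, the first time that $W$ meets the line $a+\gamma t$ has the possibly defective density $at^{-3/2}\phi((a+\gamma t)/\sqrt t)$. The comparison with tangent lines in the next proof is also classical; see \citet{Lerche}.

\begin{lemma}\label{lem:tangent}
For $z\ge0$, let
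\[
Q(z)=\int_0^\infty u^2\phi(z+u)\,du=(1+z^2)\bar\Phi(z)-z\phi(z),\qquad H(z)=2\bar\Phi(z)+2Q(z).
\]
Then $\E\sup_{t\le v}(|W(t)|-z\sqrt t)_+^2\le vH(z)$ for all $v>0$.
\end{lemma}

\begin{proof}
By scaling, take $v=1$. Fix $x>0$, let $\chi(t)=x+z\sqrt t$, and let $\chi_M\le\chi$ be its piecewise linear interpolant at the multiples of $1/M$. Since $\chi_M$ is concave, the line extending any of its segments lies above it. If $W$ first meets $\chi_M$ on a given segment, it therefore meets that line for the first time at the same moment. Summing over segments,
\[
P(W\text{ meets }\chi\text{ by time }1)\le\int_0^1\frac{\chi_M(t)-t\chi_M'(t)}{t^{3/2}}\,\phi\Big(\frac{\chi_M(t)}{\sqrt t}\Big)dt .
\]
The integrand is at most $(x+z)t^{-3/2}\phi(x/\sqrt t)$, which is integrable. Letting $M\to\infty$ gives
\[
P\Big(\sup_{t\le1}\{W(t)-z\sqrt t\}>x\Big)\le\int_0^1\frac{x+z\sqrt t/2}{t^{3/2}}\,\phi\Big(z+\frac{x}{\sqrt t}\Big)dt .
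\]
Multiply by $2x$, integrate over $x>0$, and substitute $x=u\sqrt t$. This yields
\[
\E\sup_{t\le1}(W(t)-z\sqrt t)_+^2\le\int_0^\infty(2u^2+zu)\phi(z+u)\,du=Q(z)+\bar\Phi(z),
\]
because $\int_0^\infty u(z+u)\phi(z+u)\,du=\bar\Phi(z)$ by parts. Adding the same bound for $-W$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:peel}
For $v>0$ and $x\ge1$,
\[
P\big(W^*(t)>x\sqrt t\text{ for some }t\in[v,ev]\big)\le7x^2e^{-x^2/2}.
\]
\end{lemma}

\begin{proof}
Split $[v,ev]$ into $M=\lceil x^2\rceil\le2x^2$ intervals of the form $[t_0,t_0e^{1/M}]$. A crossing in such an interval implies $W^*(t_0e^{1/M})>x\sqrt{t_0}$. This has probability at most $2\exp(-x^2e^{-1/M}/2)\le2\sqrt e\,e^{-x^2/2}$. Sum over the intervals and use $4\sqrt e<7$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:finite}}\label{app:finite}

\emph{Step 1: properties of clipping.} This step holds for any half-widths. The median is $1$-Lipschitz in the maximum norm, so by induction each $y_j$ is a $1$-Lipschitz function of $(T_j,\dots,T_K)$ in that norm. Fix $k$. Replacing $b_1,\dots,b_k$ by zero changes $\tclip$ by at most $B_k$, so it suffices to treat the case $B_k=0$.

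Since $\min(y_{j+1},T_j+w_j)\le y_j\le\max(y_{j+1},T_j-w_j)$, we have
\begin{equation}\label{eq:max}
|y_1|\le\max(|y_k|,S),\qquad S=\max_{j\le k}\big(|W(V_j)|-w_j\big)_+ .
\end{equation}
Let $Z=W(V_k)/s_k$. The variables $\tilde T_j=T_j-(V_j/V_k)s_kZ$ for $j\ge k$ are jointly independent of $Z$, and $V_j/V_k\le1$. Conditionally on them,
\begin{equation}\label{eq:f}
y_k=s_kf(Z),\qquad f\text{ is $1$-Lipschitz},\qquad |f(x)-x|\le w_k/s_k\text{ for all }x .
\end{equation}

\emph{Step 2: the risk.} Now let $w_j=zs_j$. By \eqref{eq:f}, the conditional mean of $f(Z)$ is at most $z$ in absolute value. Its conditional variance is $\frac12\E(f(Z)-f(Z'))^2\le1$, where $Z'$ is an independent copy of $Z$. Hence $\E y_k^2\le(1+z^2)V_k$.

Both $|y_k|$ and $S$ are at least $s_k(|Z|-z)_+$, so \eqref{eq:max} gives $y_1^2\le y_k^2+S^2-V_k(|Z|-z)_+^2$. By Lemma \ref{lem:tangent}, $\E S^2\le V_1H(z)\le\rho V_kH(z)$. Therefore
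\begin{equation}\label{eq:risk}
\E y_1^2\le V_k\{1+z^2+\rho H(z)-2Q(z)\}.
\end{equation}

\emph{Step 3: the constant.} If $\rho<3.5$, then $z=0$ and $y_1=T_1$, so $\E y_1^2\le\rho V_k$. On $[1,3.5]$ we have $\rho\le1+2\log\rho$ by concavity, because $1+2\log3.5>3.505$.

If $\rho\ge3.5$, then $z^2=2\log\rho-2\log2$. By \eqref{eq:risk} it is enough to show that $\rho H(z)-2Q(z)\le1.38$, since $1.38<2\log2$. Both $Q(z)$ and
\[
\rho H(z)=\frac{4}{\sqrt{2\pi}}\int_0^\infty(1+u^2)e^{-zu-u^2/2}\,du
\]
decrease in $z$, and hence in $\rho$. To four decimals,
\[
\begin{array}{c|ccc}
\rho & z & \bar\Phi(z) & Q(z)\\ \hline
3.5 & 1.0579 & 0.1450 & 0.0662\\
4 & 1.1774 & 0.1195 & 0.0503
\end{array}
\]
For $3.5\le\rho\le4$ this gives $\rho H(z)<1.48$ and $2Q(z)>0.10$. For $\rho\ge4$ it gives $\rho H(z)<1.36$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Steps 1 to 4 prove part (i). Fix $k$, and write $B=B_k$ and $\bar s=\max(B,s_k)$.

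\medskip
\emph{Step 1: false rejections do not accumulate.} Let $\psi(x)=e^{px/2}(1+x)^{p+2}$. On $[0,\infty)$ this function is increasing, is at least one, and satisfies $\psi(x+y)\le\psi(x)\psi(y)$. For integers $m\ge0$, put $x_m=\zeta(m)-2e^{-m/2}$, which is at least one when $A$ is large. Since $\zeta(m)^2\le(p+A)(1+m)\le(p+A)e^m$, we have $x_m^2\ge\zeta(m)^2-4\sqrt{p+A}$. Hence
\[
\theta:=\sum_{m\ge0}7\psi(m+1)x_m^2e^{-x_m^2/2}
\le7e^{p/2}(p+A)e^{2\sqrt{p+A}}\sum_{m\ge0}(2+m)^{p+3-A/2}.
\]
The right side tends to zero as $A\to\infty$. Take $A$ large enough that $\theta\le1/2$.

Construct a chain of indices as follows. Let $j_0\le k$ be the smallest index with $s_{j_0}\le\bar s$. If $j_q$ is not accepted, let $j_{q+1}$ be the largest index that rejects it. The chain stops at an accepted index $J$, and so $\hat k\ge J$. Put $\nu_0=\bar s^2$ and $\nu_q=V_{j_q}$ for $q\ge1$. For every $l<j_q$,
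\[
V_l\ge\nu_q\ge\max(V_{j_q},B^2).
\]
Suppose that $l$ rejects $j_q$ and that $\log(V_l/\nu_q)\in[m,m+1)$. Both indices are at most $k$, and $B\le s_le^{-m/2}$. Therefore
\[
|W(V_l)-W(V_{j_q})|>s_l\zeta(m)-2B\ge s_lx_m .
\]

The event that the chain follows a given path to $j_q=j$ is determined by $W$ on $[0,V_j]$, because each step takes the largest rejecting index. Conditionally on that event, $\tilde W(u)=W(V_j+u)-W(V_j)$ is a Brownian motion, and the last display implies $\tilde W^*(V_l)>s_lx_m$. Applying Lemma \ref{lem:peel} for each $m$ gives
\[
\E\big[\psi(\log(\nu_{q+1}/\nu_q))\,\one\{j_q\text{ is not accepted}\}\ \big|\ j_0,\dots,j_q\big]\le\theta .
\]
Define $\Lambda\ge0$ so that $\bar s^2e^\Lambda$ is the last value of $\nu_q$. Using submultiplicativity and summing over the length of the chain,
\begin{equation}\label{eq:chain}
\E\psi(\Lambda)\le\sum_{q\ge0}\theta^q\le2,\qquad P(J\ne j_0)\le\theta .
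\end{equation}

\emph{Step 2: the case $\hat k\le k$.} Let $R=W^*(\bar s^2e^\Lambda)/\bar s$. Since $V_{\hat k}\le V_J\le\bar s^2e^\Lambda$,
\begin{equation}\label{eq:under}
|\tsel|\le B+\bar sR\quad\text{when }\hat k\le k .
\end{equation}
For large $x$, put $y=x^2/(4p\log x)$. By \eqref{eq:chain}, Markov's inequality and Brownian scaling,
\[
P(R>x)\le P(e^\Lambda>y)+P(W^*(y)>x)\le\frac{2}{\psi(\log y)}+2x^{-2p}\le\frac{C_p}{x^p(\log x)^2},
\]
where $C_p$ depends only on $p$. Thus $R^p$ is uniformly integrable over all designs, parameters, indices $k$ and large values of $A$. Let $C=2+\sup\|R\|_p$.

On $\M_K$, take $k=K$. Then $\bar s=s_K$ and $j_0=K$, so $|\tsel-T_K|\le2s_KR\,\one\{J\ne j_0\}$. By \eqref{eq:chain} and uniform integrability, the $L^p$ norm of the right side is at most $\epsilon s_K$ once $A$ is large. Fix such an $A$.

\medskip
\emph{Step 3: the case $\hat k>k$.} Rescale so that $s_k=1$, and write $L=L_k$ and $Z=W(1)$. If $\hat k>k$, then $k$ does not reject $\hat k$, so
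\begin{equation}\label{eq:over}
|\tsel-b_k-Z|\le\zeta\big(\log(1/V_{\hat k})\big)\le\zeta(L).
\end{equation}
Together with \eqref{eq:under} and $\bar s\le B+1$, this gives for every $L$ the crude bound
\begin{equation}\label{eq:crude}
\|\tsel\|_p\le CB+C+\|Z\|_p+\zeta(L).
\end{equation}

Now let $L$ be large, and put $t=\zeta(L)+1/L$. Let $j^*>k$ be the smallest index with $V_{j^*}\le e^{-L/2}$, which exists because $V_K=e^{-L}$. The variable $U=T_{j^*}-b_k-V_{j^*}Z$ is independent of $Z$. Define
\[
F=\max\big(|U|\,\one\{|U-Z|\le t\},\ 0.9t\big).
\]
When $\hat k>k$ there are three possibilities.
\begin{itemize}
\item If $|Z|>0.1t$, then \eqref{eq:over} gives $|\tsel|\le B+11|Z|$.
\item If $|Z|\le0.1t$ and $\hat k<j^*$, then \eqref{eq:over} gives $|\tsel|\le B+0.1t+\zeta(L/2)$. This is at most $B+F$, because $\zeta(L/2)/t\to1/\sqrt2<0.8$.
\item If $|Z|\le0.1t$ and $\hat k\ge j^*$, then acceptance of $\hat k$ gives $|\tsel-T_{j^*}|\le e^{-L/4}\zeta(L)$. Hence
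\[
|\tsel-b_k-U|\le e^{-L/4}\zeta(L)+0.1te^{-L/2}\le1/L .
\]
With \eqref{eq:over} this implies $|U-Z|\le t$, so $|\tsel|\le B+F+1/L$.
\end{itemize}
Combining these cases with \eqref{eq:under} and $R\le F+(R-0.9t)_+$, we always have
\[
|\tsel|\le B(1+R)+F+\frac1L+11|Z|\one\{|Z|>0.1t\}+(R-0.9t)_+ .
\]
The last three terms tend to zero in $L^p$ as $L\to\infty$, uniformly over designs and parameters. Thus
\begin{equation}\label{eq:reduce}
\|\tsel\|_p\le CB+\|F\|_p+o(1).
\end{equation}

\emph{Step 4: the second-order term.} Fix $\delta>0$ and let $a=\sqrt{2\log t}-\delta$. Mills' ratio shows that $t\bar\Phi(a)/a\to\infty$. Condition on $U=u$, where by symmetry $u\ge0$. For all large $t$ the conditional norm of $F$ is at most $t-a$, whatever the value of $u$:
\begin{itemize}
\item If $u\le t-a$, then $F\le t-a$.
\item If $t-a<u\le t$, then $F\le t$, and $F=0.9t$ whenever $Z<-a$. Since $1-0.9^p\ge0.1$, the norm is at most
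\[
t\big(1-0.1\bar\Phi(a)\big)^{1/p}\le t-0.1\,t\bar\Phi(a)/p\le t-a .
\]
\item If $u>t$, then $F=0.9t$ when $Z\le0$, and $F\le t+Z$ when $Z>0$. The norm is at most $0.95^{1/p}t+\|Z\|_p\le t-a$.
\end{itemize}
As $\delta$ is arbitrary, $\|F\|_p\le t-\sqrt{2\log t}+o(1)$. Also $t=\sqrt{pL}+o(1)$ and $\sqrt{2\log t}=\sqrt{\log L}+o(1)$. So \eqref{eq:crude} and \eqref{eq:reduce} prove \eqref{eq:sharp} for a locally bounded function $\kappa$ with the stated expansion. Replacing $\kappa$ by its running supremum makes it nondecreasing. This preserves the expansion, because $\sqrt{pL}-\sqrt{\log L}$ is eventually increasing and unbounded. Part (i) follows.

\medskip
\emph{Step 5: the lower bound.} Rescale so that $s_k=1$, and hence $r=e^{-L/2}$. Let $E=\{|\tilde\tau|>1/L\}$. Markov's inequality gives $P_0(E)\le L^pe^{-pL/2}$. For large $L$, define $t$ by $\bar\Phi(t)=L^pe^{-pL/2}$. Then $t^2=pL+O(\log L)$, so $t=\sqrt{pL}+o(1)$.

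Put $a=\sqrt{2\log t}$ and $\mu=t-a$. By \eqref{eq:np}, $P_{k,\mu}(E)\le\bar\Phi(a)\le1/(ta)$. Under $P_{k,\mu}$ the total effect is $\mu$, and outside $E$ the error is at least $\mu-1/L$. Therefore
\[
\|\tilde\tau-\tau\|_p\ge\Big(\mu-\frac1L\Big)\Big(1-\frac1{ta}\Big)^{1/p}\ge t-a-\frac1L-\frac1a=\sqrt{pL}-\sqrt{\log L}-o(1).
\]
This proves part (ii). \qed

\subsection{Proof of Corollary \ref{cor:price}}

On $\M_k$ we have $\min_j(B_j^2+V_j)^{1/2}\le s_k$, so the first quantity is at most the second. By \eqref{eq:sharp} and the Cauchy--Schwarz inequality, the second is at most
\[
\big(C^2+\kappa(\log\rho)^2\big)^{1/2}=\kappa(\log\rho)+o(1).
\]
For the lower bound it suffices to consider estimators for which the first ratio is at most $\sqrt{p\log\rho}$. They satisfy the hypothesis of Proposition \ref{prop:sharp}(ii) with $r=s_K\sqrt{p\log\rho}$. Apply that result with $k=1$, for which $L=\log\rho-\log(p\log\rho)$. \qed

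\subsection{Proof of Proposition \ref{prop:prob}}

\emph{Part (i).} By Step 1 of Appendix \ref{app:finite}, we may assume that $B_k=0$. Apply Lemma \ref{lem:peel} to each group of radii and use the hypothesis:
\begin{align*}
P\big(|W(V_j)|>w_j\text{ for some }j\big)
&\le\sum_m7u_m^2e^{-(u_m-\epsilon/2)^2/2}\\
&\le\sup_{u\ge u_*}7u^2e^{\{(u-\epsilon)^2-(u-\epsilon/2)^2\}/2}.
\end{align*}
The last expression tends to zero as $u_*\to\infty$. Outside this event, \eqref{eq:max} and \eqref{eq:f} give $|\tclip|\le s_k|f(Z)|$.

Let $q=u_{m(k)}+z_\alpha$, condition on the variables that determine $f$, and suppose that $f(0)\ge0$. The other case is symmetric. If $f(Z)>q$, then $Z>q-w_k/s_k=z_\alpha+\epsilon/2$. If $f(Z)<-q$, then $|Z|>q$ by the Lipschitz property. The total failure probability is therefore at most $\bar\Phi(z_\alpha+\epsilon/2)+o(1)$ as $u_*\to\infty$. This is below $\alpha$ when $u_*$ is large.

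\medskip
\emph{Part (ii).} Pick one index $k$ from each group $m$, and write $\sigma_m$ for its standard error. Let $\mu_m=u_m+z_\alpha+\epsilon/2$ and
\[
E_m=\{\epsilon\sigma_m/2\le\tilde\tau\le3u_m\sigma_m\}.
\]
When $u_*$ is large, \eqref{eq:attain} implies $P_{k,\mu_m}(E_m)\ge1-\alpha$. Then \eqref{eq:np} gives $P_0(E_m)\ge\bar\Phi(u_m+\epsilon/2)$.

These events cannot overlap much. Because $e^{m/2}\le\sigma_m/s_K<e^{(m+1)/2}$, the numbers $\sigma_m$ that are at most $x$ have sum at most $x\sqrt e/(1-e^{-1/2})\le5x$. On $E_m$ we have $\tilde\tau>0$, $1/u_m\le3\sigma_m/\tilde\tau$ and $\sigma_m\le2\tilde\tau/\epsilon$. Hence $\sum_m\one_{E_m}/u_m\le30/\epsilon$ at every sample point. Taking expectations under $P_0$,
\[
\sum_m\frac{\bar\Phi(u_m+\epsilon/2)}{u_m}\le\frac{30}{\epsilon}.
\]
By Mills' ratio, $e^{-(u+\epsilon)^2/2}\le\epsilon\bar\Phi(u+\epsilon/2)/(30u)$ for all large $u$. This proves (ii).

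\medskip
For the last assertion, take all $u_m$ equal to $u$. For large $N$, part (i) shows that $u=\sqrt{2\log N}+\epsilon$ is attainable. Part (ii) shows that $u=\sqrt{2\log N}-2\epsilon$ is not, and so neither is any smaller value. \qed

\subsection{Proof of Proposition \ref{prop:large}}

Multiply all estimates, biases and thresholds by $\sqrt n$. Suppose that one of the bounds fails by a fixed margin along a sequence of parameters. Passing to a subsequence, it fails at a fixed index $k$. Subtract $\tau$ from every $T_j$. By Skorokhod's theorem and the convergence of second moments, we may assume that the errors converge to $(W(v_j))_j$, and the half-widths and thresholds to their limits, both almost surely and in $L^2$.

The estimator $\tclip$ is $1$-Lipschitz in the maximum norm as a function of $T_K$ and the endpoints $T_j\pm w_j$. It is therefore within $o(1)$ in $L^2$ of its normal counterpart with the same $b$. The proof of Proposition \ref{prop:finite} covers every $b$, which gives a contradiction.

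For $\tsel$, the difference $|\tsel-T_1|$ is at most the largest threshold, so $\|\tsel\|_2\le B_k+O(1)$. Since $C\ge2$, failure of the bound forces $B_k$ to stay bounded, and then $\tsel^2$ is uniformly integrable. Pass to a subsequence on which every $b_j$ converges in $[-\infty,\infty]$. Let $K'\ge k$ be the largest index such that the first $K'$ limits are finite.

Almost surely, each index $j>K'$ is eventually rejected, because $T_j$ cannot stay within a bounded distance of both $T_1$ and $T_{K'+1}$. The outcomes of the tests among the first $K'$ indices converge almost surely, because the limiting differences have continuous distributions. Thus $\tsel$ converges almost surely, and in $L^2$, to the selection estimator for the normal problem with the first $K'$ radii. That estimator satisfies \eqref{eq:sharp} with $\log(v_k/v_{K'})\le L_k$ in place of $L_k$. Since $\kappa$ is nondecreasing, this is again a contradiction. \qed

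\subsection{Proof of Proposition \ref{prop:event}}

Apart from their assumptions on the errors, the preceding proofs use only \eqref{eq:model}, the nesting of the sets $\Cset_k$, the fact that $c$ is nonzero and vanishes on $\Cset_K$, and the fact that $\Omega_1$ is nonempty. Only the last needs checking.

Every observation from period $0$ lies in $\Cset_1$. For each treated observation $(i,t)$, choose a unit $i'$ with $(i',t)\in\Cset_1$. The contrast $(Y_{it}-Y_{i0})-(Y_{i't}-Y_{i'0})$ removes the unit and period effects, and its only term outside $\Cset_1$ is $Y_{it}$. Summing these contrasts with weights $c_{it}$ gives an element of $\Omega_1$. \qed

\end{document}
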